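\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\Zbar}{{\overline{\ZZ}}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gl}{{\mathfrak l}}
\newcommand{\gm}{{\mathfrak m}}
\newcommand{\gn}{{\mathfrak n}}
\newcommand{\calX}{{\mathcal X}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
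\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sha}{Sha}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{On the $p$-adic geometry of twisted traces\\
of singular moduli and of Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Edixhoven~\cite{Edi} used Serre-Tate theory to explain why traces of
singular moduli are divisible by~$p^n$ when $p$ is split and $p^n$
divides the conductor. We take up the opposite problem, that of proving
that such sums are \emph{not} divisible by~$p$. We do so for maximal
orders of growing discriminant~$-d$, with the trace twisted by a
character of the class group. For Heegner points this problem governs
the $p$-part of Tate-Shafarevich groups over Hilbert class fields.

The best earlier result that we know is due to Burungale, Hida and
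Tian~\cite{BHT}. For Heegner points, and for toric periods on definite
quaternion algebras, they find $\gg(\log d)^{1-\varepsilon}$ characters
whose twisted trace is not divisible by~$p$, if $p$ does not divide the
class number. For Heegner points their main theorems also require $p$
to be split. We obtain $\exp(c\log d/\log\log d)$ characters, more than
any power of~$\log d$, and $p$ may be split, inert or ramified. We
consider Heegner points on~$X_0(N)$ only, whereas \cite{BHT} allows
Shimura curves. In characteristic zero a power of~$d$ is known
(\cite{MV}, \cite{Tem}), by estimates of size that say nothing
modulo~$p$. We do not reach a power of~$d$.

\begin{defi}\label{defi1}
Let $p$ be a prime, let $k$ be the residue field of~$\Qbar_p$ and $W$
its ring of Witt vectors. We fix embeddings of $\Qbar$ into $\CC$
and~$\Qbar_p$. Let $K\subset\Qbar$ be an imaginary quadratic field of
discriminant $-d<-4$, with ring of integers~$O$, class group~$G$, class
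number~$h$, quadratic character~$\eta$ and Hilbert class field~$H$. For
$f$ in~$\ZZ[j]$ and $\chi$ a character of~$G$, put:
$$
t_f(d,\chi):=\sum_{\ga\in G}\chi(\ga)f(\CC/\ga).
$$
If all prime factors of~$N$ split in~$K$, we choose an ideal~$\gn$ with
$O/\gn\cong\ZZ/N\ZZ$, and let $x_\ga$ be the point
$(\CC/\ga,\gn^{-1}\ga/\ga)$ of~$X_0(N)(H)$. We identify $G$ with
$\Gal(H/K)$ in such a way that $\gb$ sends $x_\ga$ to~$x_{\ga\gb}$.
\end{defi}

There is an absolute constant $c>0$ such that the next three theorems
hold with:
$$
r(d):=\exp(c\log d/\log\log d).
$$

\begin{thm}\label{thm1}
Let $f$ in~$\ZZ[j]$ be non-constant modulo~$p$, and let $d$ be large in
terms of $p$ and~$f$. If $p$ does not split in~$K$, assume that $f$ is
not constant on the set of supersingular $j$-invariants in~$k$. Then
the $f(\CC/\ga)$ span an $\FF_p$-subspace of $O_H/pO_H$ of dimension at
least~$r(d)$. If $p\nmid h$, then $t_f(d,\chi)$ is a $p$-adic unit for
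at least $r(d)$ characters~$\chi$.
\end{thm}
The hypotheses on~$f$ are necessary: if one of them fails, then no
$t_f(d,\chi)$ with $\chi\neq1$ is a unit. For $f=j$ they exclude only
the cases where $p$ is $2$, $3$, $5$, $7$ or~$13$ and does not split.

\begin{thm}\label{thm2}
Let $E/\QQ$ be an elliptic curve of conductor~$N$, and
$\pi\colon X_0(N)\to E$ a modular parametrisation with $\pi(\infty)=0$
and Manin constant~$c_\pi$. Let $p\geq5$ be a prime not
dividing~$Nc_\pi$. Suppose that all prime factors of~$N$ split in~$K$,
and that $d$ is large in terms of $\pi$ and~$p$. Put
$y_\ga:=\pi(x_\ga)$.
\begin{enumerate}
\item The $y_\ga$ span a subspace of $E(H)/pE(H)$ of dimension at
least~$r(d)$.
\item Assume also that $p\nmid h$, that $\Gal(\Qbar/\QQ)$ surjects onto
$\Aut(E[p])$, and that $p$ is prime to the orders of the geometric
component groups of the N\'eron model of~$E$. Then for at least $r(d)$
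characters~$\chi$ the $\chi$-part of $E(H)\otimes W$ is free of rank
one, generated by $y_\chi:=\sum_\ga\chi(\ga)^{-1}y_\ga$, and the
$\chi$-part of $\Sha(E/H)[p^\infty]\otimes W$ is zero.
\end{enumerate}
\end{thm}
If $E$ has no complex multiplication, then the conditions on~$p$ other
than $p\nmid h$ exclude a finite set of primes that does not depend
on~$K$.

For the last theorem, let $B$ be a definite quaternion algebra
over~$\QQ$ and $R\subset B$ an order. We write $\Delta(R)$ for its
index in a maximal order, a hat for the tensor product with~$\wh\ZZ$,
and $\Cl(R):=B^*\backslash\wh B^*/\wh R^*$. An embedding of $O$
into~$R$ induces a map from $G=K^*\backslash\wh K^*/\wh O^*$
to~$\Cl(R)$, by which we evaluate functions on~$\Cl(R)$ at ideal
classes. A function on~$\wh B^*$ \emph{factors through the norm} if it
is invariant under the normal subgroup~$\wh B^1$ of elements of reduced
norm one. For an Eichler order~$R$, the only such functions on~$\Cl(R)$
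are the constants.

\begin{thm}\label{thm3}
Let $R\subset B$ be an order containing~$O$, with $d$ large in terms of
$B$ and~$\Delta(R)$, and assume that $p\nmid h$. Let
$F\colon\Cl(R)\to\Zbar_p$ be a function whose reduction to~$k$ does not
factor through the norm. Then $\sum_{\ga\in G}\chi(\ga)F(\ga)$ is a
unit for at least $r(d)$ characters~$\chi$.
\end{thm}
When $R$ is an Eichler order and $F$ corresponds to a newform~$g$ of
weight two and level prime to~$d$, these are the sums that compute the
central values $L(g/K,\chi,1)$ in the formula of Gross and Waldspurger
(see~\cite[Thm.~1.2]{CST}).

In~\cite{BHT} the good characters are counted by showing that they
generate a large group. We bound a rank instead. Call an
ideal~$\gm\subset O$ \emph{admissible} if $O/\gm$ is cyclic of order
prime to~$d$. Its norm~$m$ is then a product of split primes, and the
divisors~$\ga$ of~$\gm$ correspond, by the norm, to the $\nu(m)$
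divisors~$a$ of~$m$. The translates of a function by all these~$\ga$
come from functions of level~$m$, where they are linearly independent,
and the CM points still detect this when $m$ is a small power of~$d$.
We begin with the ordinary case.

\begin{prop}\label{prop1}
Assume that $p$ splits in~$K$ and does not divide~$N$. Let $F$ be a
non-constant rational function on~$X_0(N)_k$, with poles only at cusps
and supersingular points. Let $\gm$ be admissible, of norm~$m$ prime
to~$pN$, with $m\nu(m)^2\deg F<h$. Then the functions
$\gb\mapsto F(\ol{x_{\ga^{-1}\gb}})$ on~$G$, for $\ga\mid\gm$, are
linearly independent over~$k$.
\end{prop}
\begin{proof}
For $a\mid m$, let $\beta_a\colon X_0(Nm)_k\to X_0(N)_k$ be the map
that divides the elliptic curve by the subgroup of order~$a$ of its
level structure. Its degree is $m\prod_{\ell\mid m}(1+1/\ell)\leq
m\nu(m)$. Let $\Phi=\sum_ac_aF\circ\beta_a$ be a non-trivial linear
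combination. Its $q$-expansion is $\sum_ac_aF(q^a)$. Let $n$ be the
smallest non-zero exponent that occurs in~$F(q)$. Among the $a$ with
$c_a\neq0$, take the largest if $n<0$ and the smallest if $n>0$. Then
$q^{an}$ occurs in~$\Phi$. So $\Phi$ is a non-zero function on an
irreducible curve. It has at most $m\nu(m)^2\deg F$ poles, counted with
multiplicity, hence fewer than $h$ zeros.

For $\gb$ in~$G$, let $z_\gb:=(\CC/\gb,(\gn\gm)^{-1}\gb/\gb)$. Then
$\beta_a(z_\gb)=x_{\ga^{-1}\gb}$. The reduction of~$\CC/\gb$ is
ordinary with endomorphism ring~$O$, so $\CC/\gb$ is its canonical lift
(\cite{Katz}, or the case $n=0$ of \cite[Prop.~3]{Edi}). The $h$
points~$z_\gb$ therefore have distinct reductions, and $\Phi$ does not
vanish at all of them.
\end{proof}

In the supersingular case the count of zeros is replaced by
equidistribution, as in the work of Duke~\cite{Duke} and
Michel~\cite{Michel}. We need arbitrary orders, and polynomial
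dependence on the level, so we include the deduction from the standard
estimates.

\begin{prop}\label{prop2}
There is an absolute constant $\gamma$ with $0<\gamma\leq1/2$ such that
the following holds. If $d$ is large in terms of~$B$, and $R\subset B$
is an order containing~$O$ with $\Delta(R)\leq d^\gamma$, then
$G\to\Cl(R)$ is surjective.
\end{prop}
\begin{proof}
Implied constants may depend on $B$ and~$\varepsilon$, and $C$ denotes
absolute constants. Let $R'\supset R$ be a maximal order, and
$\Delta:=\Delta(R)$. As $R$ contains $\ZZ+\Delta R'$, the index of
$\wh R^*$ in $\wh{R'}^*$ is at most~$\Delta^4$. We give
$Y:=B^*\backslash\wh B^*/\wh\QQ^*$ its invariant probability measure.
Every fibre of $Y\to\Cl(R)$ has volume $\gg\Delta^{-4}$, and so
$\#\Cl(R)\ll\Delta^4$. For a complex function~$v$ on~$\Cl(R)$, let
$P(v)$ be its average over~$G$.

The functions on~$\Cl(R)$ have an orthonormal basis $v_1=1,v_2,\ldots$
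consisting of pure tensors in the irreducible constituents of~$L^2(Y)$.
Let $v=\otimes v_\ell$ be one of them other than~$v_1$, with all
$v_\ell$ of length one, and let $\rho$ be the constituent that contains
it. If $\rho$ has dimension one, then it is the composite of the
reduced norm with a non-trivial quadratic character of conductor at
most~$8\Delta$. That character is not~$\eta$, since $8\Delta<d$, and
hence $P(v)=0$.

Otherwise $\rho$ corresponds, by Jacquet-Langlands, to a newform~$g$ of
weight two and trivial character, whose level divides
$\disc(B)\Delta^2$. Waldspurger's formula (\cite[Thm.~1.4]{YZZ}) says
that, up to an absolute constant factor, $|P(v)|^2$ equals:
$$
\frac{L(\frac12,g)\,L(\frac12,g\otimes\eta)}
{\sqrt d\,L(1,\eta)^2\,L(1,\Ad g)}\prod_\ell\alpha_\ell,
$$
where the $L$-functions are normalised to have centre~$\frac12$, and:
$$
\alpha_\ell=\frac{L_\ell(1,\eta)L_\ell(1,\Ad g)}
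{\zeta_\ell(2)L_\ell(\frac12,g)L_\ell(\frac12,g\otimes\eta)}
\int_{K_\ell^*/\QQ_\ell^*}\langle\rho_\ell(t)v_\ell,v_\ell\rangle\,dt,
\qquad\vol(O_\ell^*/\ZZ_\ell^*)=1.
$$
We have $\alpha_\ell=1$ if $\ell\nmid d\Delta\disc(B)$. At the other
primes the factor in front of the integral is absolutely bounded,
because $g$ is tempered. If $\ell$ does not split in~$K$, then the
domain of integration has volume at most~$2$. If $\ell$ splits, we
identify $R'_\ell$ with $\mathrm{M}_2(\ZZ_\ell)$ so that $O_\ell$ is
diagonal. By the bound for matrix coefficients of tempered
representations (\cite{CHH}), the integrand on
$\diag(\ell^n,1)O_\ell^*$ has absolute value at most
$[R_\ell'^*:R_\ell^*](1+|n|)\ell^{-|n|/2}$. It follows that
$\prod_\ell|\alpha_\ell|\ll\Delta^4d^\varepsilon$.

The subconvex bound \cite[Thm.~1]{BHM}, which depends polynomially on
the level, gives $L(\frac12,g\otimes\eta)\ll\Delta^Cd^{1/2-1/16}$. We
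also have $L(\frac12,g)\ll\Delta^C$ by convexity,
$L(1,\Ad g)\gg\Delta^{-\varepsilon}$ by~\cite{HL}, and
$L(1,\eta)\gg d^{-\varepsilon}$ by Siegel's theorem. Together these
give $P(v_i)\ll\Delta^Cd^{-1/40}$ for all~$i>1$.

Suppose that some class~$z$ is not in the image of~$G$, and let $1_z$
be its indicator function. Then
$0=P(1_z)=\vol(z)+\sum_{i>1}\langle1_z,v_i\rangle P(v_i)$, so that
$\Delta^{-4}\ll\Delta^{4+C}d^{-1/40}$. This is impossible for $\gamma$
small and $d$ large.
\end{proof}

The next proposition rests on a form of Ihara's lemma. Strong
approximation is used in the same way by Cornut~\cite{Cornut} and
Vatsal~\cite{Vatsal}, for a fixed field~$K$ and growing conductor.

\begin{prop}\label{prop3}
Let $R\subset B$ be an order containing~$O$, with $d$ large in terms
of~$B$, and let $F\colon\Cl(R)\to k$ be a function that does not factor
through the norm. Let $\gm$ be admissible, of norm~$m$ prime
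to~$\Delta(R)$, with $m\Delta(R)\leq d^\gamma$. Then the functions
$\gb\mapsto F(\ga^{-1}\gb)$ on~$G$, for $\ga\mid\gm$, are linearly
independent over~$k$.
\end{prop}
\begin{proof}
For each prime~$\gl$ dividing~$\gm$, of norm~$\ell$, we identify
$R_\ell$ with $\mathrm{M}_2(\ZZ_\ell)$ so that $O_\ell$ is diagonal and
the idele $t_\ell:=\diag(\ell^{-1},1)$ generates~$\gl^{-1}$. For
$\ga=\prod\gl^{e_\ell}$ dividing~$\gm$, put
$t_\ga:=\prod t_\ell^{e_\ell}$ and $F_\ga(b):=F(bt_\ga)$. The
restrictions of the~$F_\ga$ to~$\wh K^*$ are the functions in the
statement. The order $R_\gm:=B\cap\bigcap_\ga t_\ga\wh Rt_\ga^{-1}$
contains~$O$ and has index~$m$ in~$R$, and all the~$F_\ga$ are
functions on~$\Cl(R_\gm)$. By Proposition~\ref{prop2}, it suffices to
prove that they are linearly independent on~$\wh B^*$.

We prove more: no non-trivial linear combination of them factors
through the norm. Suppose that $\Phi$ is one that does, with the least
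possible number of terms. Factoring through the norm is preserved by
right translations, so $\Phi$ has at least two terms. Choose $\ell$
such that $e_\ell$ is not the same in all terms, and let $e$ be its
largest value. Grouping the terms according to~$e_\ell$ gives:
$$
\Phi(bt_\ell^{-e})=\Phi_0(b)+\sum_{i\geq1}\Phi_i(bt_\ell^{-i}),
$$
where each $\Phi_i$ is a combination of the $F_\ga$ with $\ga$ prime
to~$\ell$, and hence is right invariant under~$\GL_2(\ZZ_\ell)$. The
combination~$\Phi_0$ is non-trivial and has fewer terms than~$\Phi$.

The element
$u=\left(\begin{smallmatrix}1&0\\1/\ell&1\end{smallmatrix}\right)$ of
$B_\ell^*$ has norm one, and $t_\ell^iut_\ell^{-i}$ is in
$\GL_2(\ZZ_\ell)$ for all $i\geq1$. Therefore $\Phi_0$ is right
invariant under~$u$, and so under the group $\SL_2(\QQ_\ell)$ generated
by $u$ and~$\SL_2(\ZZ_\ell)$. For fixed~$b$, the locally constant
function $b'\mapsto\Phi_0(b'b)$ on~$\wh B^1$ is then left invariant
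under $B^1:=B^*\cap\wh B^1$ and right invariant
under~$\SL_2(\QQ_\ell)$. By strong approximation $B^1\SL_2(\QQ_\ell)$
is dense in~$\wh B^1$, so this function is constant. Thus $\Phi_0$
factors through the norm, contradicting the choice of~$\Phi$.
\end{proof}

To apply these propositions to Heegner points we must turn the points
into values of a function. For this we reduce modulo the square of the
prime over~$p$. In the split case the function obtained is the one of
Buium and Poonen~\cite{BP}, which also occurs in~\cite{BDP}
and~\cite{BHT}. In the other cases we use Gross's description of
canonical liftings of supersingular curves.

\begin{prop}\label{prop4}
Let $E$, $\pi$, $p$ and~$K$ be as in part~1 of Theorem~\ref{thm2}.
There is a homomorphism $\delta\colon E(H)\to k$ with the following
property.
\begin{enumerate}
\item If $p$ splits in~$K$, then $\delta(y_\ga)=F(\ol{x_\ga})$ for
all~$\ga$, where $F$ is a non-constant rational function on~$X_0(N)_k$
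that does not depend on~$K$ and has poles only at supersingular points.
\item If $p$ does not split in~$K$, then $\delta(y_\ga)=F(\ga)$ for
all~$\ga$, where $F\colon\Cl(R)\to k$ does not factor through the norm,
and $R\supset O$ is an order with $\Delta(R)\leq Np^2$ in the
quaternion algebra~$B$ ramified at $p$ and~$\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
The map~$\pi$ extends to the smooth models over~$\ZZ_p$. Let
$g=\sum a_nq^n$ be the newform of~$E$, let $\omega$ be a N\'eron
differential with $\pi^*\omega=c_\pi g\,dq/q$, and let $\log$ be the
corresponding formal logarithm. Let $\Lambda$ be the ring of integers
of the completed maximal unramified extension of the closure of~$K$
in~$\Qbar_p$, and $\varpi$ a uniformiser of that closure. As $H/K$ is
unramified, $E(H)$ is a subgroup of~$E(\Lambda)$.

If $p$ is unramified in~$K$, then $\Lambda=W$. Let $\sigma$ be its
Frobenius automorphism. For $P$ in~$E(W)$, the point
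$(\sigma^2-a_p\sigma+p)P$ reduces to zero, and we put:
$$
\delta(P):=p^{-1}\log\bigl((\sigma^2-a_p\sigma+p)P\bigr)\bmod p.
$$
This homomorphism factors through~$E(W/p^2)$. The map $p^{-1}\log$
identifies the kernel of $E(W/p^2)\to E(k)$ with~$k$, and there
$\delta$ is $z\mapsto(z^p-a_pz)^p$, whose fibres have at most $p$
elements. If $p$ is ramified, then $\Lambda/\varpi^2=\Lambda/p$ is the
$k$-algebra of dual numbers. So $E(\Lambda/\varpi^2)=E(k)\oplus\Lie(E_k)$,
and we let $\delta$ be the projection to $\Lie(E_k)\cong k$.

Suppose that $p$ splits. Let $\calX$ be the affine formal scheme
over~$\ZZ_p$ obtained from~$X_0(N)$ by completing at~$p$ and removing
the supersingular points. Division by the connected part of the
$p$-torsion defines a lift~$\phi$ of Frobenius to~$\calX$, with
$\phi^*q=q^p$. The morphism
$\Psi:=\pi\circ\phi^2-a_p\,\pi\circ\phi+p\,\pi$ from $\calX$ to~$E$ is
zero modulo~$p$. Hence $\log\circ\Psi=p\tilde F$ for a regular
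function~$\tilde F$ on~$\calX$. From
$\log\pi(q)=c_\pi\sum a_nq^n/n$ and the Hecke relation at~$p$ we get:
$$
\tilde F(q)=c_\pi\sum_{p\nmid n}\frac{a_n}{n}q^n.
$$
So the reduction~$F$ of~$\tilde F$ is not constant. For a canonical
lift~$x$, both $\phi(x)$ and $\sigma(x)$ are canonical lifts of the
same point, and so they are equal. It follows that
$\Psi(x_\ga)=(\sigma^2-a_p\sigma+p)y_\ga$, which proves part~1.

Now suppose that $p$ does not split. Inertia acts through
$O^*=\{\pm1\}$ on the Tate modules, at primes other than~$p$, of a
model of~$\CC/O$ over~$H$. After a quadratic twist, $x_O$ is therefore
represented by a pair $(A,C)$ over~$\Lambda$ with an action of~$O$. Let
$R$ and $R'$ be the endomorphism rings of its reductions modulo
$\varpi^2$ and~$\varpi$. Then $O\subset R\subset R'$, and $R'$ is an
Eichler order of level~$N$ in~$B$. By the theorem of Serre and Tate and
\cite[Prop.~3.3]{Gross1}, $R$ and~$R'$ agree away from~$p$, and:
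$$
R_p=O_p+\varpi R'_p.
$$
In particular $\Delta(R)\leq Np^2$.

For $b$ in~$\wh B^*$, let $I_b:=B\cap b\wh R$, a locally principal
right ideal of~$R$. Serre's tensor construction gives an elliptic curve
with level structure $x(b):=I_b\otimes_R(A,C)$ over~$\Lambda/\varpi^2$,
whose isomorphism class depends only on the class of~$b$ in~$\Cl(R)$.
We put $F(b):=\delta(\pi(x(b)))$. If $b$ is an idele of~$K$ that
generates~$\ga$, then $I_b=\ga\otimes_OR$, so $x(b)$ is $x_\ga$
modulo~$\varpi^2$, and $F(\ga)=\delta(y_\ga)$.

It remains to see that $F$ does not factor through the norm. The
form~$g$ is non-zero modulo~$p$ and has weight $2<p-1$, so it is not
divisible by the Hasse invariant. As the zeros of the latter are
simple, $g$ is non-zero at some supersingular point. By the
Kodaira-Spencer isomorphism, $\pi$ is \'etale on the universal
deformation space of that point. By the correspondence of Deuring and
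Eichler, the point is the special fibre of~$x(b)$ for some~$b$.

For $u$ in~$R_p'^*$ we have $I_{bu}R'=I_bR'$, so the $x(bu)$ are
deformations of this same special fibre. Their $p$-divisible groups are
all isomorphic to $A[p^\infty]$ modulo~$\varpi^2$, the identification
of the special fibre being changed by~$u$. Hence $x(bu)$ and $x(bu')$
are isomorphic as deformations if and only if $u^{-1}u'$ lifts
modulo~$\varpi^2$, that is, lies in~$R_p^*$. Distinct cosets $uR_p^*$
thus give distinct points $\pi(x(bu))$ of $E(\Lambda/\varpi^2)$, all
with the same image in~$E(k)$.

If $p$ is inert, there are $p^2$ cosets. Each contains an element of
norm one, since the norm maps $O_p^*$ onto~$\ZZ_p^*$, and $\delta$
takes any given value on at most $p$ of the corresponding points. If
$p$ is ramified, then $R_p'^*/R_p^*=\FF_{p^2}^*/\FF_p^*$. There are
$(p+1)/2$ cosets that contain an element of norm one, and $\delta$
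separates the corresponding points. In both cases $F$ is not constant
on~$b\wh B^1$.
\end{proof}

The last ingredient is Kolyvagin's descent. The argument is that of
Bertolini and Darmon~\cite{BD}. We give it with coefficients in~$k$,
because for us $p$ is fixed while the order of~$\chi$ grows.

\begin{prop}\label{prop5}
Under the hypotheses of part~2 of Theorem~\ref{thm2}, let $S$ be the
$p$-Selmer group of $E$ over~$H$. If $\chi^2\neq1$ and $y_\chi$ is
non-zero in $E(H)\otimes k$, then $y_\chi$ spans the $\chi$-part
$S^\chi$ of~$S\otimes k$.
\end{prop}
\begin{proof}
Let $L:=H(E[p])$, and let $\tau$ be complex conjugation. As $H/\QQ$ is
solvable and $p\geq5$, the group $\Gal(L/H)$ contains~$\SL_2(\FF_p)$.
So it acts absolutely irreducibly on~$E[p]$, and
$H^1(\Gal(L/H),E[p])=0$ because it contains~$-1$. Consequently,
evaluation of cocycles gives a surjection from $\Gal(\Qbar/L)$
onto~$\Hom(S,E[p])$. If $\xi$ maps to~$w$, then $(\tau\xi)^2$ maps to
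$\tau w\tau+w$. Let $U$ be the space of $\tau$-equivariant maps
$S\to E[p]$. By Chebotarev's theorem, each $u$ in~$U$ is evaluation at
a Frobenius element of a prime of~$H$ lying over a prime
$\ell\nmid pNd$ whose Frobenius in $\Gal(L/\QQ)$ is conjugate
to~$\tau$.

Suppose that $s$ in~$S^\chi$ is not a multiple of~$y_\chi$. As $\tau$
exchanges the distinct summands $S^\chi$ and~$S^{\chi^{-1}}$, every
linear map $S^\chi\to E[p]\otimes k$ is the restriction of an element
of~$U\otimes k$. So $u\mapsto u(y_\chi)\wedge u(s)$ is a non-zero
quadratic form on~$U\otimes k$, and it is non-zero at some $u$ in~$U$.
Take a prime~$\ell$ for this~$u$, and put $H_\ell:=H\otimes\QQ_\ell$.
The prime~$\ell$ is inert in~$K$ and then splits completely in~$L$, so
$E(H_\ell)\otimes k$ is free of rank two over~$k[G]$. By the choice
of~$u$, the space~$S^\chi$ surjects onto its $\chi$-part. Moreover
$\tau y_\chi$ is a multiple of~$y_{\chi^{-1}}$, by
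\cite[Prop.~5.3]{Gross2} and the vanishing of~$E(H)[p]$, and
$u(\tau y_\chi)=\tau u(y_\chi)\neq0$. Hence $y_{\chi^{-1}}$ is non-zero
in~$E(H_\ell)\otimes k$.

The Heegner point of conductor~$\ell$ yields Kolyvagin's class~$\kappa$
in $H^1(H,E[p])$. It satisfies the Selmer conditions away from~$\ell$,
and there is a $G$-equivariant isomorphism from $E(H_\ell)/p$ to
$H^1(H_\ell,E)[p]$ that sends $y_O$ to the image of~$\kappa$
(see~\cite{BD}, or the local computation in \cite[Prop.~6.2]{Gross2}).
So the $\chi^{-1}$-component of~$\kappa$ has non-zero image in
$H^1(H_\ell,E)[p]\otimes k$. By global reciprocity this image is
orthogonal to~$S^\chi$, and hence to the whole $\chi$-part
of~$E(H_\ell)\otimes k$. This contradicts local Tate duality.
\end{proof}

We turn to the proofs of Theorems~\ref{thm1}, \ref{thm2}
and~\ref{thm3}. Take $N=1$ in Theorems~\ref{thm1} and~\ref{thm3}. In
each case we define a function $F\colon G\to k$. It is the reduction of
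$f(\CC/\ga)$ in Theorem~\ref{thm1}, the function $\delta(y_\ga)$ in
Theorem~\ref{thm2}, and the reduction of the given function in
Theorem~\ref{thm3}. We claim that for $d$ large:
\begin{itemize}
\item[$(*)$] if $\gm$ is admissible, of norm at most~$d^{\gamma/2}$ and
prime to~$pN$ (and to $\Delta(R)$ in Theorem~\ref{thm3}), then the
functions $\gb\mapsto F(\ga^{-1}\gb)$, for $\ga\mid\gm$, are linearly
independent.
\end{itemize}
For Theorem~\ref{thm3} this is Proposition~\ref{prop3}. For the other
two theorems with $p$ split, it follows from Propositions~\ref{prop1}
and~\ref{prop4}, since $h\gg d^{1/2-\varepsilon}$; here norms up to
$d^{1/2-\varepsilon}$ are allowed. For Theorem~\ref{thm2} with $p$ not
split, it follows from Propositions~\ref{prop3} and~\ref{prop4}.
Finally, for Theorem~\ref{thm1} with $p$ not split, let $\ol A$ be the
reduction of~$\CC/O$, and $R$ the maximal order~$\End(\ol A)$. As above,
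$F$ comes from the function $b\mapsto f(I_b\otimes_R\ol A)$
on~$\Cl(R)$. All supersingular curves have the form
$I_b\otimes_R\ol A$, so this function is not constant, and
Proposition~\ref{prop3} applies.

Next we choose~$\gm$. For this, and for nothing else, we use the recent
theorem~\cite{OAI} that Dirichlet $L$-functions have no zeros with real
part greater than~$7/8$. By the explicit formula
(\cite[Ch.~19]{Dav}) it gives:
$$
\sum_{\ell\leq z}\eta(\ell)\log\ell\ll z^{7/8}\log^2(dz),
$$
which is $o(z)$ for $z=(\log d)^{20}$. So, for $d$ large, at least
$\log d$ primes below~$z$ split in~$K$. Put
$s:=\lfloor\gamma\log d/(40\log\log d)\rfloor-2$. We choose prime
ideals $\gl_0,\ldots,\gl_s$ over distinct split primes below~$z$,
avoiding the boundedly many primes excluded in~$(*)$. Then
$\gm:=\gl_0^2\gl_1\cdots\gl_s$ is admissible, of norm at most
$z^{s+2}\leq d^{\gamma/2}$, and $2^s\geq r(d)$ if we take
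$c:=\gamma/60$.

By~$(*)$, the matrix $(F(\ga^{-1}\gb))_{\ga,\gb\in G}$ has rank at
least~$r(d)$ over~$k$. If $p\nmid h$, then this matrix is
diagonalisable, with eigenvalues the sums $\sum_\ga\chi(\ga)F(\ga)$.
This proves Theorem~\ref{thm3} and the last assertion of
Theorem~\ref{thm1}.

Suppose that $\sum_{\ga\mid\gm}c_\ga y_{\ga^{-1}}=0$ in
$E(H)\otimes k$. Applying first $\gb\in\Gal(H/K)$ and then~$\delta$, we
get $\sum c_\ga F(\ga^{-1}\gb)=0$ for all~$\gb$, so all $c_\ga$ are
zero. This proves part~1 of Theorem~\ref{thm2}. The same argument, with
the reduction map $O_H\to k$ in place of~$\delta$, proves the first
assertion of Theorem~\ref{thm1}.

For part~2 of Theorem~\ref{thm2}, consider the $2^s$ elements
$y_{\ga^{-1}\gl_0^{-2}}-y_{\ga^{-1}}$ of $E(H)\otimes k$, with $\ga$
dividing $\gl_1\cdots\gl_s$. They are linearly independent, and they
lie in the span of the~$y_\chi$ with $\chi^2\neq1$. So at least $r(d)$
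of these~$y_\chi$ are non-zero. For each of them,
Proposition~\ref{prop5} shows that the $\chi$-part of $E(H)\otimes k$
is spanned by~$y_\chi$, and that the $\chi$-part of
$\Sha(E/H)[p]\otimes k$ is zero. The module $E(H)\otimes W$ is free,
since $E(H)[p]=0$, so the first fact and Nakayama's lemma give the
assertion on~$E(H)$. The second fact gives the assertion on~$\Sha$.
This completes the proofs.

Without~\cite{OAI}, the statement~$(*)$ is unchanged, and the three
theorems hold for all large~$d$ such that at least $\log d$ primes
below $(\log d)^{20}$ split in~$K$. These~$d$ have density one, by the
elementary bound
$\sum_{d\leq X}\bigl(\sum_{2<\ell\leq z}(\frac{-d}{\ell})\bigr)^2\leq
Xz+z^4$ with $z=(\log X)^3$. On the other hand, an integer bounded by a
power of~$d$ has at most $\exp(O(\log d/\log\log d))$ divisors. So
$r(d)$ is, up to the value of~$c$, the limit of this method.

\end{document}
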